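\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The product formula for Seidel's morphism]
{A short proof of the product formula for Seidel's morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leclercq showed, by means of Floer homology, that the Seidel element of a split
loop in a monotone product $M\times M'$ is the tensor product of the Seidel
elements of its components. We derive this formula directly from Seidel's
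definition. Bubbling in the product is excluded by projecting to the factors, so
that the regularity of spheres for a split almost complex structure never has to
be examined. The proof applies whenever $M$, $M'$ and $M\times M'$ are strongly
semi-positive.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, symplectic manifolds are closed and connected, and homology has
coefficients in $\Z_2$. A symplectic manifold $(M,\omega)$ of dimension $2n$ is
called \emph{strongly semi-positive} when $\omega=\lambda c_1$ on $\pi_2(M)$ for
some $\lambda\geq0$, or $c_1=0$ on $\pi_2(M)$, or its minimal Chern number is at
least $n-1$. It is \emph{monotone} when the first alternative holds with
$\lambda>0$. To a strongly semi-positive manifold, Seidel \cite{Seidel} attached a
morphism
\[
q_M\colon\tilde\pi_1(\Ham(M,\omega))\longrightarrow QH_*(M,\omega)^\times
\]
from an extension of the fundamental group of the Hamiltonian group to the units
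of quantum homology.

Given a second manifold $(M',\omega')$, we equip $M\times M'$ with
$\omega\oplus\omega'$. Two classes $[\bar g]\in\tilde\pi_1(\Ham(M,\omega))$ and
$[\bar g']\in\tilde\pi_1(\Ham(M',\omega'))$ determine a class
$i([\bar g],[\bar g'])$ for the product, and there is a K\"unneth map $\kappa_Q$ in
quantum homology (see \S\ref{sec:setup}).

\begin{theo}\label{theo:main}
Assume that $M$, $M'$ and $M\times M'$ are strongly semi-positive. Then, for all
$[\bar g]$ and $[\bar g']$,
\[
q_{M\times M'}\big(i([\bar g],[\bar g'])\big)
=\kappa_Q\big(q_M([\bar g])\otimes q_{M'}([\bar g'])\big).
\]
\end{theo}

\begin{rema}
If $M$ and $M'$ are monotone with the same constant, their product is monotone,
and the statement is Leclercq's \cite[Theorem 1.1]{Leclercq}. His argument requires
the absence of non-constant holomorphic spheres of Chern number zero. That the
formula should persist in their presence is predicted in
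\cite[Remark 1.2]{Leclercq}.
\end{rema}

The difficulty is that a product of regular almost complex structures need not be
regular, because a simple sphere in $M\times M'$ may have multiply covered
components. Leclercq deals with this by sorting the simple spheres of the product
into types and checking a weakened regularity condition under which Floer homology
is defined. He compares the actions of the loops on Floer homology, and returns to
$q$ through the Piunikhin--Salamon--Schwarz isomorphism, the pair-of-pants product
and Seidel's gluing theorem.

The proof below needs none of these steps. Its analytic inputs are those which
enter the definition of $q$. Recall that $q$ counts holomorphic sections of a
bundle over $S^2$ passing through a cycle. In each factor, a section with bubbles
can meet a generic cycle only if its total index is at least the codimension of the
cycle, and equality forces the bubbles to be absent. Both the index and the
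codimension are additive. Hence equality in the product forces equality in both
factors, and there are no bubbles in the product either. One is left with finitely
many transversally cut out pairs of sections, whose number does not change when the
split structure is perturbed to a regular one.

Hamiltonian fibrations were first applied to this question by Pedroza
\cite{Pedroza}, who treated in particular the case where $\pi_2(M')=0$ and the
second loop is constant. Counting curves in a product as pairs of curves is the
familiar idea behind the quantum K\"unneth formula; see \cite[\S11.1]{MS}, and
\cite{HS} for a general version which uses virtual techniques. We do not rely on
these results. Our two auxiliary claims concern a single manifold and are standard
in nature. Claim \ref{claim:index} is the dimension count behind Seidel's
construction. Claim \ref{claim:count} is a variant of his observation
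\cite[\S7]{Seidel} that a coefficient of $q$ can sometimes be computed with a
non-regular structure. The point of this note is that the first, applied to the
factors, supplies the hypotheses of the second for the product.

We recall the definitions in \S\ref{sec:setup}, deduce the theorem from the two
claims in \S\ref{sec:proof}, and prove the claims in \S\ref{sec:claims}.

\section{Setting things up}\label{sec:setup}

\subsection{Quantum homology and the map $\kappa_Q$}

We identify $\Gamma_M=\pi_2(M)/(\ker\omega\cap\ker c_1)$ with its image in
$\R\times\Z$ under $(\omega,c_1)$. Then $\Gamma_{M\times M'}=\Gamma_M+\Gamma_{M'}$,
and the natural map $\Gamma_M\times\Gamma_{M'}\to\Gamma_{M\times M'}$ is addition.
An element of $QH_*(M,\omega)$ is a formal sum
$\sum_{\gamma\in\Gamma_M}a_\gamma\otimes\gamma$, with $a_\gamma\in H_*(M)$, which
for each $C$ has finitely many non-zero terms with $\omega(\gamma)\leq C$. In this
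notation,
\begin{equation}\label{eq:kappa}
\kappa_Q\Big(\big(\textstyle\sum a_\gamma\otimes\gamma\big)\otimes
\big(\sum a'_{\gamma'}\otimes\gamma'\big)\Big)
=\displaystyle\sum_\delta\Big(\sum_{\gamma+\gamma'=\delta}
a_\gamma\times a'_{\gamma'}\Big)\otimes\delta .
\end{equation}

We write $a\cdot b\in\Z_2$ for the intersection number, which is zero unless the
dimensions are complementary. Thus
$(a\times a')\cdot(b\times b')=(a\cdot b)(a'\cdot b')$. A \emph{cycle of
codimension $k$} is a smooth map $f\colon Z\to M$ from a closed manifold of
dimension $2n-k$. By Thom's theorem \cite{Thom}, each class in $H_{2n-k}(M)$ is the
class $[f]$ of such a cycle.

\subsection{Seidel's morphism}\label{subsec:seidel}

The following construction is that of \cite[\S2 and \S7]{Seidel}. A class
$[\bar g]$ is represented by a smooth based loop $g$ in $\Ham(M,\omega)$, together
with a lift $\tilde g$ of its action on contractible loops to the
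$\Gamma_M$--covering formed by capped loops. The class $i([\bar g],[\bar g'])$ is
represented by the loop $(g,g')$ and the lift which acts by $\tilde g$ and
$\tilde g'$ on the two components.

Gluing two copies of $D^2\times M$ along their boundaries by
$(t,y)\mapsto(t,g_t(y))$ gives a bundle $\pi\colon E\to S^2$. We identify $M$ with
the fibre over a point $z_0$ of the second disc. A capped loop and its image under
$\tilde g$ fit together into a reference section $\sigma$. Let $\Omega$ be a closed
$2$--form on $E$ extending the symplectic forms of the fibres, and let $c$ be the
first Chern class of the vertical tangent bundle $T^vE$. The \emph{degrees} of a
section $s$, and of a sphere $w$ contained in a fibre, are the elements
\[
\deg s=\big(\Omega(s)-\Omega(\sigma),\,c(s)-c(\sigma)\big),\qquad
\deg w=\big(\Omega(w),\,c(w)\big)
\]
of $\Gamma_M$. They do not depend on the choice of $\Omega$ or of the capped loop.

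Give $S^2$ its standard complex structure. We call an almost complex structure $J$
on $E$ \emph{fibred} if it makes $\pi$ holomorphic and is compatible with the
symplectic form of each fibre. Let $\cS_\gamma(J)$ be the space of
$J$--holomorphic sections of degree $\gamma$, and put $\ev(s)=s(z_0)\in M$. The
linearized Cauchy--Riemann operator $D_s$, acting on $W^{1,p}$ sections of
$s^*T^vE$ with $p>2$, has index
\[
d(\gamma)=2n+2c(\sigma)+2c_1(\gamma).
\]
Among fibred structures there is a $C^\infty$--dense set of \emph{regular} ones,
whose properties are listed in \S\ref{subsec:regular}. For these, every $D_s$ is
onto and $\ev\colon\cS_\gamma(J)\to M$ is a pseudo-cycle. Its class
$q_\gamma\in H_{d(\gamma)}(M)$ does not depend on the regular structure $J$, and by
definition
\[
q_M([\bar g])=\sum_{\gamma\in\Gamma_M}q_\gamma\otimes\gamma .
\]

For any fibred $J$ and any cycle $f$ of codimension $d(\gamma)$, let
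\[
\cN_\gamma(J,f)=\{(s,x)\in\cS_\gamma(J)\times Z\mid s(z_0)=f(x)\}.
\]
A point $(s,x)$ of this set is \emph{non-degenerate} if the index zero operator
\[
L_{s,x}(\xi,v)=\big(D_s\xi,\ \xi(z_0)-df_x(v)\big)
\]
is invertible. Equivalently, $D_s$ is onto and $\ev$ is transverse to $f$ at
$(s,x)$. Suppose that $J$ is regular, that all points of $\cN_\gamma(J,f)$ are
non-degenerate, and that some neighbourhood of $f(Z)$ has compact preimage in
$\cS_\gamma(J)$. Then, by the definition of the class of a pseudo-cycle,
\begin{equation}\label{eq:count}
q_\gamma\cdot[f]=\#\cN_\gamma(J,f)\pmod 2 .
\end{equation}

\begin{defi}
A \emph{cusp section} for $J$ consists of a $J$--holomorphic section $s$ and of
$r\geq0$ non-constant $J$--holomorphic spheres $w_1,\dots,w_r$, each contained in a
fibre, such that the union of all their images is connected. This union is the
\emph{image} of the cusp section, the $w_j$ are its \emph{bubbles}, and its
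\emph{degree} is $\deg s+\sum\deg w_j$. Bubbles may be repeated or multiply
covered.
\end{defi}

\section{Proof of the theorem}\label{sec:proof}

We use two statements about a single strongly semi-positive manifold. They are
proved in \S\ref{sec:claims}.

\begin{claim}\label{claim:index}
Let $J$ be regular. Each class in $H_{2n-k}(M)$ is represented by a cycle
$f\colon Z\to M$ which is transverse to all the maps
$\ev\colon\cS_\gamma(J)\to M$ and has the following property. If a cusp section of
degree $\gamma$ meets $f(Z)$, then $d(\gamma)\geq k$, and in case of equality it
has no bubbles.
\end{claim}

\begin{claim}\label{claim:count}
Let $J$ be fibred, but not necessarily regular, and let $f\colon Z\to M$ be a cycle
of codimension $d(\gamma)$. Assume that the cusp sections of degree $\gamma$ which
meet $f(Z)$ have no bubbles, and that all points of $\cN_\gamma(J,f)$ are
non-degenerate. Then $\cN_\gamma(J,f)$ is finite and \eqref{eq:count} holds.
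\end{claim}

We mark the objects attached to $[\bar g']$ with a prime, and those attached to
$i([\bar g],[\bar g'])$ with a hat. The gluing map of $(g,g')$ acts componentwise,
so $\widehat E$ is the fibre product $E\times_{S^2}E'$. Let $\pr$ and $\pr'$ be its
projections to $E$ and $E'$. We have $\widehat c=\pr^*c+\pr'^*c'$, and we may take
$\widehat\Omega=\pr^*\Omega+\pr'^*\Omega'$ and $\widehat\sigma=(\sigma,\sigma')$.
So the degree of a section of $\widehat E$, or of a sphere in one of its fibres, is
the sum of the degrees of its two projections. Moreover,
\begin{equation}\label{eq:additive}
\widehat d(\gamma+\gamma')=d(\gamma)+d'(\gamma').
\end{equation}

Choose regular structures $J$ on $E$ and $J'$ on $E'$. As $\pi$ and $\pi'$ are
holomorphic, $J\oplus J'$ preserves
$T\widehat E=\{(\xi,\xi')\mid d\pi(\xi)=d\pi'(\xi')\}$. It restricts to a fibred
structure $\widehat J$ on $\widehat E$, and a curve in $\widehat E$ is holomorphic
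exactly when both of its projections are.

Fix $\delta\in\Gamma_{M\times M'}$. Let $a\in H_*(M)$ and $a'\in H_*(M')$ have
codimensions $k$ and $k'$ with $k+k'=\widehat d(\delta)$. Represent them by cycles
$f\colon Z\to M$ and $f'\colon Z'\to M'$ as in Claim \ref{claim:index}. We check
the hypotheses of Claim \ref{claim:count} for $\widehat J$ and $f\times f'$.

Consider a cusp section of $\widehat E$ of degree $\delta$ which meets
$f(Z)\times f'(Z')$. Project it to $E$ and to $E'$, and discard the spheres which
become constant. The projected images are connected, so they have no isolated
points, and discarding constants does not change them. We obtain cusp sections of
$E$ and $E'$ which meet $f(Z)$ and $f'(Z')$, and whose degrees satisfy
$\gamma+\gamma'=\delta$. By Claim \ref{claim:index} and \eqref{eq:additive},
\[
d(\gamma)\geq k,\qquad d'(\gamma')\geq k',\qquad d(\gamma)+d'(\gamma')=k+k'.
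\]
Both inequalities are therefore equalities, and neither projection has a bubble.
Since a non-constant sphere has at least one non-constant projection, the original
cusp section has no bubbles.

The same equalities show that
\begin{equation}\label{eq:split}
\cN_\delta(\widehat J,f\times f')=
\bigsqcup_{\substack{\gamma+\gamma'=\delta\\ d(\gamma)=k,\ d'(\gamma')=k'}}
\cN_\gamma(J,f)\times\cN_{\gamma'}(J',f').
\end{equation}
The equations for the two components are uncoupled, so the linearization at a point
of this set is $L_{s,x}\oplus L_{s',x'}$. Both summands are invertible, because $J$
and $J'$ are regular and $f$ and $f'$ are transverse to the evaluation maps.

Claim \ref{claim:count} thus applies to the left-hand side of \eqref{eq:split}. By
Claim \ref{claim:index}, it also applies to each factor on the right-hand side.
Counting points modulo $2$, we get
\[
\widehat q_\delta\cdot(a\times a')
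=\sum_{\gamma+\gamma'=\delta}(q_\gamma\cdot a)(q'_{\gamma'}\cdot a')
=\Big(\sum_{\gamma+\gamma'=\delta}q_\gamma\times q'_{\gamma'}\Big)\cdot(a\times a'),
\]
where the terms with $d(\gamma)\neq k$ vanish for dimension reasons. The classes
$a\times a'$ span the homology of $M\times M'$ in codimension $\widehat d(\delta)$.
Poincar\'e duality now gives
$\widehat q_\delta=\sum_{\gamma+\gamma'=\delta}q_\gamma\times q'_{\gamma'}$ for
every $\delta$. In view of \eqref{eq:kappa}, this is Theorem \ref{theo:main}. \qed

\section{Regularity and perturbation}\label{sec:claims}

\subsection{Regular structures (proof of Claim \ref{claim:index})}
\label{subsec:regular}

A \emph{chain of length $m\geq0$} from $y_0\in M$ to $y_m\in M$ is a sequence of
$m$ simple $J$--holomorphic spheres in $M$ with pairwise distinct images, the
$j$--th of which carries two distinct marked points, mapped to points $y_{j-1}$ and
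$y_j$. A chain of length $0$ is just a point. Marked spheres are taken up to
reparametrization.

The transversality conditions under which $q$ is constructed
\cite[\S3 and \S7]{Seidel} give the following properties of a regular $J$ (for
chains, see also \cite[\S6.2]{MS}).
\begin{itemize}
\item[\textbf{i.}] No fibre contains a $J$--holomorphic sphere of negative Chern
number.
\item[\textbf{ii.}] The pairs formed by a section $s\in\cS_\beta(J)$ and a chain
starting at $s(z_0)$, of length $m$ and total Chern number $l$, form a manifold of
dimension $d(\beta)+2l-2m$. It maps smoothly to $M$ by the end point of the chain.
\item[\textbf{iii.}] The pairs formed by a section $s\in\cS_\beta(J)$ and a simple
$J$--holomorphic sphere of Chern number zero in some fibre, with one marked point
mapped to the image of $s$, form a manifold of dimension $d(\beta)-2$. It maps
smoothly to $M$ by $s(z_0)$.
\end{itemize}
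In a monotone manifold every non-constant holomorphic sphere has positive Chern
number, so \textbf{i} and \textbf{iii} hold trivially.

\begin{proof}[Proof of Claim \ref{claim:index}]
Represent the class by a cycle $f$. By Sard's theorem, we can perturb $f$ so that
it is transverse to the countably many maps in \textbf{ii} and \textbf{iii}. These
include the maps $\ev$, for $m=0$. If one of them meets $f(Z)$, its domain has
dimension at least $k$.

Let $(s;w_1,\dots,w_r)$ be a cusp section of degree $\gamma$ whose image contains
$y\in f(Z)$, and let $\beta=\deg s$. Then $d(\gamma)=d(\beta)+2\sum c(w_j)$. The
image is connected and $s$ meets $M$ only at $s(z_0)$, so some sequence of
$m\geq0$ bubbles in $M$ joins $s(z_0)$ to $y$. Take $m$ minimal and replace these
bubbles by their underlying simple spheres. The result is a chain, whose Chern
number $l$ is at most $\sum c(w_j)$ by \textbf{i}. By \textbf{ii},
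\[
k\leq d(\beta)+2l-2m\leq d(\gamma)-2m\leq d(\gamma).
\]
Suppose that $k=d(\gamma)$. Then $m=0$, so $l=0$ and $d(\beta)=d(\gamma)=k$. By
\textbf{i}, every bubble has Chern number zero. If there were any bubbles, one of
them would meet $s$, and \textbf{iii} would give $k\leq d(\beta)-2$, a
contradiction.
\end{proof}

\subsection{Perturbing to a regular structure (proof of Claim \ref{claim:count})}

We use Gromov's compactness theorem \cite[Theorem 5.3.1]{MS} in the following form.
\begin{quote}
Let $J_\nu\to J$ be fibred structures converging in $C^\infty$, and let
$s_\nu\in\cS_\gamma(J_\nu)$ with $s_\nu(z_0)\to y$. Then a subsequence converges to
a cusp section for $J$, of degree $\gamma$, whose image contains $y$. If the limit
has no bubbles, the convergence is in $C^\infty$.
\end{quote}
The theorem applies because $\Omega$, plus a large multiple of the area form of the
base, tames all structures near $J$ and takes the same value on all the $s_\nu$.
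Since $\pi$ is holomorphic and the limit projects to $S^2$ with mapping degree one,
exactly one of its components is a section, and the others lie in fibres.

\begin{proof}[Proof of Claim \ref{claim:count}]
Compactness and the absence of bubbles give the following property.
\begin{itemize}
\item[$(*)$] If $J_\nu\to J$, $s_\nu\in\cS_\gamma(J_\nu)$ and
$\dist(s_\nu(z_0),f(Z))\to0$, then a subsequence of $(s_\nu)$ converges in
$C^\infty$ to an element of $\cS_\gamma(J)$.
\end{itemize}
In particular $\cN_\gamma(J,f)$ is compact. Its points are non-degenerate, hence
isolated, so it is finite.

Let $I$ be a fibred structure sufficiently close to $J$. The operators $L_{s,x}$
being invertible, the implicit function theorem provides disjoint neighbourhoods of
the points of $\cN_\gamma(J,f)$, independent of $I$, each of which contains exactly
one point of $\cN_\gamma(I,f)$. These new points are non-degenerate. By $(*)$,
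$\cN_\gamma(I,f)$ has no point outside these neighbourhoods. Thus
\[
\#\cN_\gamma(I,f)=\#\cN_\gamma(J,f).
\]

Next, there are $\varepsilon,C>0$ such that, for $I$ close enough to $J$, every
$s\in\cS_\gamma(I)$ with $\dist(s(z_0),f(Z))\leq\varepsilon$ satisfies
$\|ds\|_\infty\leq C$. Otherwise we would find a sequence as in $(*)$ with
$\|ds_\nu\|_\infty\to\infty$. By elliptic regularity, this bound implies that the
closed $\varepsilon$--neighbourhood of $f(Z)$ has compact preimage in
$\cS_\gamma(I)$.

Regular structures are dense, so we may take $I$ regular. Then \eqref{eq:count}
holds for $I$, and therefore for $J$.
\end{proof}

\end{document}
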